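\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\G}{\mathcal G_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hd}{{\hat\delta}}
\newcommand{\Var}{\operatorname{Var}}

\title{A second-order sieve M-theorem for bundled parameters, with exact conditions for efficient estimation in the censored linear model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the parameter of interest lies inside the argument of a nuisance function, its score involves the derivative of the fitted function. We prove a sieve M-theorem that retains the resulting bias and quadratic terms and gives a necessary and sufficient condition for asymptotic linearity. We apply it to the spline sieve maximum likelihood estimator in the censored linear model, which Ding and Nan showed to be efficient for log hazards of smoothness $p\ge3$ and a narrow range of the number of knots $K_n$. With one square integrable derivative and no smoothness of the censoring distribution, the estimator is efficient if and only if $K_n^3/n\to0$ and an explicit bias is $o(n^{-1/2})$. Consequently one choice of knots is efficient for all $p>5/4$, and in general no choice is efficient throughout the class $p=5/4$. A one-step estimator based on a step function sieve passes this barrier. It attains the efficiency bound, without truncation and under arbitrary censoring, whenever the error density has finite Fisher information and the covariates have finite variance.
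\end{abstract}

\section{Introduction}

A Euclidean parameter and a nuisance function are called \emph{bundled} \cite{HW} when the former appears inside the argument of the latter. The error hazard in a censored linear regression is one example, and the link of a single index model is another. In such a model, differentiating the criterion in the Euclidean parameter differentiates the fitted nuisance function. This magnifies both its noise and its approximation error.

Ding and Nan \cite{DN}, building on \cite{WZ}, proved a general sieve M-theorem for bundled parameters. It was applied to accelerated hazards models in \cite{ZWY} and extended to several bundled nuisance functions in \cite{THXZ}. These theorems give sufficient conditions for all terms beyond the linear one to be negligible. The largest admissible sieve dimension $q_n$ was studied by Andresen and Spokoiny \cite{AS}, who showed that $q_n^2=o(n)$ suffices in regular models and is needed in an example. Their method requires $q_n^4=o(n)$ or more in the single index model \cite{An}.

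In this article we keep two further terms, a nonrandom bias and a degenerate U-statistic, and show that they decide whether the estimator is asymptotically linear. Decompositions of this form are known for estimators such as series least squares \cite{CJN}, and the bias of a series estimator is known to be bounded by a product of approximation errors \cite{Ne}. With bundled parameters, the kernel of the U-statistic also varies rapidly with the Euclidean parameter.

Our application is the model
\begin{equation}\label{model}
T_i=X_i'\beta_0+e_{0,i},\qquad i=1,\dots,n,
\end{equation}
in which one observes i.i.d.\ copies of $Z=(Y,\Delta,X)$, with $Y=\min(T,C)$, $\Delta=1(T\le C)$ and $X\in\mathbb R^d$. The error $e_0$ is independent of $(X,C)$ and has unknown hazard $\lambda_0=e^{g_0}$. The efficient score was found by Ritov and Wellner \cite{RW}. Efficient estimation has been studied through adaptive rank and M-estimators \cite{Ri,LY1,LY2,KL}, a kernel-smoothed profile likelihood \cite{ZL} and a one-step correction \cite{LC}. As far as we know, all of these results need more than finite Fisher information, although that is enough without censoring \cite{Bi}.

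Ding and Nan approximate $g_0$ by a spline with $K_n\asymp n^\nu$ knots, where $0<\nu<1/2$, and maximize the likelihood. Their Theorem 4.2 gives efficiency when $g_0$ has H\"older smoothness $p\ge3$, the censoring time has a smooth density, and $1/(2p+2)<\nu<1/(2p)$. We determine exactly when this estimator is efficient (Theorem \ref{iff}). The upper limit for $\nu$ is $1/3$, whatever the smoothness, and the critical smoothness is $p=5/4$ (Theorem \ref{range}). In particular, finite Fisher information does not suffice for the spline likelihood estimator. We then give an explicit estimator for which it does suffice (Theorem \ref{onestep}).

\section{The second-order sieve M-theorem for bundled parameters}

We use the empirical process notation $Pf$, $\Pn f$ and $\mathbb G_n=\sqrt n(\Pn-P)$. The symbol $\lesssim$ denotes inequality up to a constant free of $n$.

Let $\G$ be a linear sieve of dimension $q_n$ with inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$. Inner products with vectors and matrices of functions are taken entrywise. Let $(\hat\beta_n,\hat g_n)$ be an M-estimator, and let $g_n\in\G$ be nonrandom. A number $K_n\ge1$ will measure the cost of one differentiation in $\beta$. Put
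\[
\hd=\hat\beta_n-\beta_0,\qquad v=\hat g_n-g_n,\qquad
\omega_n=n^{-1/2}+|\hd|,\qquad \kappa_n=K_n(q_n/n)^{1/2},
\]
and $\mathcal D_n=\{\delta:|\delta|\le c_0/K_n\}$ for a constant $c_0>0$.

The score equations are described by the following objects. The score for $\beta$ at the truth is $\dot m(Z)$, its information matrix is $A_0$, and $B_n\in\mathbb R^d$ is the mean of the score at $(\beta_0,g_n)$. The least favorable direction in the sieve is $w_n^*\in\G^d$. For $\delta\in\mathcal D_n$, the elements $\xi_\delta(Z)\in\G$ and $\eta_\delta(Z)\in\G^d$ represent the random parts of the derivative in $g$ and of the mixed derivative at $\beta_0+\delta$. A nonrandom bilinear map $T_n:\G\times\G\to\mathbb R^d$ gives the quadratic part of the mean score. Formally we require only that $\dot m$, $\xi_\delta$ and $\eta_\delta$ have mean zero and that the assumptions below hold. Define
\[
H_\delta(z_1,z_2)=\ip{\eta_\delta(z_1)}{\xi_\delta(z_2)}+T_n(\xi_\delta(z_1),\xi_\delta(z_2)),\qquad
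Q_n(\delta)=n^{-2}\sum_{i\ne j}H_\delta(Z_i,Z_j).
\]

\begin{itemize}
\item[(A1)] (Preliminary rate) $q_n=o(n)$, $K_n=O(n^\nu)$ for some $\nu<1/2$, and $K_n\hd=o_p(1)$.
\item[(A2)] (Score equations) The estimator satisfies
\begin{gather}
\|v-\Pn\xi_\hd+w_n^{*\prime}\hd\|=o_p(\omega_n),\label{s1}\\
\Pn\dot m+B_n-A_0\hd-\ip{w_n^*}{v}+\ip{\Pn\eta_\hd}{v}+T_n(v,v)=o_p\{(1+\kappa_n)\omega_n\}.\label{s2}
\end{gather}
\item[(A3)] (Positive information) $\|w_n^*\|=O(1)$, $\dot m-\ip{w_n^*}{\xi_0}\to m^*$ in $L_2(P)$, and $A_0-\ip{w_n^*}{w_n^{*\prime}}\to A$, where $A$ is nonsingular.
\item[(A4)] (Smoothness in $\beta$) $|T_n(u,w)|\lesssim K_n\|u\|\|w\|$. For each unit $w\in\G$ there is a function $F_w$, with $PF_w^2\lesssim1$ and $F_w\lesssim q_n^{1/2}$ uniformly in $w$, such that both $f_\delta=\xi_\delta$ and $f_\delta=\eta_\delta/K_n$ satisfy
\[
|\ip{f_0}{w}|\le F_w,\qquad|\ip{f_{\delta_1}-f_{\delta_2}}{w}|\le K_n|\delta_1-\delta_2|F_w,\qquad\delta_1,\delta_2\in\mathcal D_n.
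\]
\item[(A5)] (Centering) $|PH_\delta(Z,Z)|\lesssim K_n^2q_n^{1/2}|\delta|$ on $\mathcal D_n$.
\item[(A6)] (Nondegeneracy) $E|H_0(Z_1,Z_2)+H_0(Z_2,Z_1)|^2\gtrsim K_n^2q_n$.
\end{itemize}

The assumptions of \cite[Theorem 2.1]{DN} have a different form. Their effect is to discard $B_n$ and the last two terms on the left of \eqref{s2}. Here those terms may be large, and $v$ need not be $o_p(n^{-1/4})$. In our application (A5) comes from an information identity, and (A6) holds because the mixed derivative is not a nuisance score.

\begin{theorem}\label{general}
Under \textup{(A1)--(A5)},
\begin{equation}\label{expansion}
A(\hat\beta_n-\beta_0)=\Pn m^*+B_n+Q_n(0)+o_p\{(1+\kappa_n)\omega_n\}.
\end{equation}
If \textup{(A6)} also holds, then $nE|Q_n(0)|^2\asymp\kappa_n^2$, and
\begin{equation}\label{linear}
\sqrt n(\hat\beta_n-\beta_0)=A^{-1}\sqrt n\,\Pn m^*+o_p(1)
\end{equation}
holds if and only if $\kappa_n\to0$ and $\sqrt nB_n\to0$. Moreover, $\hat\beta_n$ can be $\sqrt n$-consistent only if $\kappa_n$ and $\sqrt nB_n$ are bounded.
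\end{theorem}

\begin{proof}
We use two known inequalities. First, if $|f_{\delta_1}-f_{\delta_2}|\le|\delta_1-\delta_2|F$ on the ball $|\delta|\le\rho$ in $\mathbb R^d$, then \cite[Theorem 2.14.1]{VW} gives
\begin{equation}\label{max}
E\sup_{|\delta|\le\rho}|\mathbb G_n(f_\delta-f_0)|^2\le C_d\,\rho^2PF^2.
\end{equation}
Second, if a bounded kernel $H$ has mean zero in each argument separately, then the exponential inequality of \cite[Section 3]{GLZ} implies, for $x\ge1$ and a universal constant $C$,
\begin{equation}\label{glz}
\Pr\Big\{\Big|\sum_{i\ne j}H(Z_i,Z_j)\Big|>x^2\big(n\|H\|_2+\sqrt n\|H\|_\infty\big)\Big\}\le Ce^{-x/C}.
\end{equation}

Write $K=K_n$, $q=q_n$, $\bar\xi=\Pn\xi_\hd$ and $\bar\eta=\Pn\eta_\hd$. By (A1), (A4) and \eqref{max}, every nonrandom sequence $w\in\G$ satisfies
\begin{equation}\label{fixed}
\ip{\bar\xi}{w}=\ip{\Pn\xi_0}{w}+o_p(n^{-1/2})\|w\|=O_p(n^{-1/2})\|w\|,
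\end{equation}
and the same holds for $\bar\eta/K$. Summing \eqref{max} over an orthonormal basis gives $K\|\bar\xi\|+\|\bar\eta\|=O_p(\kappa_n)$.

Substitute \eqref{s1} into \eqref{s2}. The remainder in \eqref{s1} contributes $o_p\{(1+\kappa_n)\omega_n\}$. By \eqref{fixed}, the terms $\ip{\bar\eta}{w_n^{*\prime}\hd}$, $T_n(\bar\xi,w_n^{*\prime}\hd)$ and $T_n(w_n^{*\prime}\hd,\bar\xi)$ are $O_p(Kn^{-1/2}|\hd|)$. The term $T_n(w_n^{*\prime}\hd,w_n^{*\prime}\hd)$ is $O(K|\hd|^2)$. All four are $o_p(\omega_n)$. With (A3) we obtain
\begin{equation}\label{vstat}
A\hd=\Pn m^*+B_n+Q_n(\hd)+n^{-1}\Pn H_\hd(Z,Z)+o_p\{(1+\kappa_n)\omega_n\}.
\end{equation}

By (A4), $\|\xi_\delta\|\lesssim\sqrt q$ and $P\ip{\xi_\delta}{w}^2\lesssim\|w\|^2$, and likewise for $\eta_\delta/K$. Conditioning on one argument of the kernel therefore gives
\[
\|H_\delta\|_\infty\lesssim Kq,\qquad\|H_\delta\|_2\lesssim K\sqrt q.
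\]
The same bounds, multiplied by $K|\delta_1-\delta_2|$, hold for $H_{\delta_1}-H_{\delta_2}$. By (A5) and \eqref{max}, the diagonal term in \eqref{vstat} is
\[
O(K^2\sqrt q\,|\hd|/n)+O_p(Kq\,n^{-3/2})=o_p(\kappa_n\omega_n).
\]
Apply \eqref{glz} to $H_\delta-H_0$ on an $n^{-3}$-net of $\mathcal D_n$, with $x$ a large multiple of $\log n$. With probability tending to one, uniformly on $\mathcal D_n$,
\[
|Q_n(\delta)-Q_n(0)|\lesssim|\delta|\kappa_nKn^{-1/2}\log^2n+K^2qn^{-3}=o(\kappa_n)(|\delta|+n^{-1/2}).
\]
This proves \eqref{expansion}.

Put $W_n=\sqrt nQ_n(0)/\kappa_n$. Then $EW_n=0$, and $|W_n|^2$ is uniformly integrable by \eqref{glz}. If $\kappa_n\to0$ and $\sqrt nB_n\to0$, then \eqref{expansion} gives first $\hd=O_p(n^{-1/2})$ and then \eqref{linear}.

For the converse, (A6) gives $E|W_n|^2\asymp1$. Hence $W_n+x_n$ cannot tend to zero in probability along any subsequence, for any constants $x_n$. Indeed, $x_n$ would be bounded by tightness, and uniform integrability would give $E|W_n|^2\le E|W_n+x_n|^2\to0$. Now suppose that $\hd=O_p(n^{-1/2})$. Then
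\[
\sqrt n(A\hd-\Pn m^*)=\sqrt nB_n+\kappa_nW_n+o_p(1+\kappa_n),
\]
and the left side is $O_p(1)$. Dividing by $\kappa_n$ shows that no subsequence of $\kappa_n$ tends to infinity. Thus $\kappa_n$ is bounded, and so is $\sqrt nB_n$. Under \eqref{linear} the left side is $o_p(1)$, so the same argument gives $\kappa_n\to0$ and then $\sqrt nB_n\to0$.
\end{proof}

\section{Returning to the linear model: Two sieve estimators}\label{sec:est}

Write $\epsilon_\beta=Y-X'\beta$, $\epsilon_0=Y-X'\beta_0$ and $\delta=\beta-\beta_0$. Let $R(t)=1(\epsilon_0\ge t)$, $N(t)=\Delta1(\epsilon_0\le t)$ and $dM=dN-R\lambda_0\,dt$. Let $E_t$ denote expectation given $\epsilon_0\ge t$, and put
\[
S(t)=PR(t),\qquad\mu(t)=E_tX,\qquad\Sigma(t)=E_t\{X-\mu(t)\}^{\otimes2},
\]
where $x^{\otimes2}=xx'$. Since $\mu(t)=E(X\mid C-X'\beta_0\ge t)$, this function does not depend on the error law. The efficient score and information \cite{RW} are
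\begin{equation}\label{eff}
l^*=-\int\dot g_0(X-\mu)\,dM,\qquad I=Pl^{*\otimes2}=\int\dot g_0^2\,\Sigma\,S\lambda_0\,dt.
\end{equation}

\paragraph{The spline maximum likelihood estimator.}
As in \cite[Lemma 7.1]{DN}, we use the log likelihood of the follow-up in a bounded window $(a,b]$ of residual times:
\begin{equation}\label{lik}
l(\beta,g;Z)=\int_a^bg(t-X'\delta)\,dN(t)-\int_a^bR(t)\exp\{g(t-X'\delta)\}\,dt.
\end{equation}
For this estimator the integrals in \eqref{eff} also run over $(a,b]$. On the scale of $Y$ the window is $(a+X'\beta_0,b+X'\beta_0]$, so it involves $\beta_0$. Section \ref{sec:window} shows that a preliminary estimate may be used instead.

Let $\G$ be the space of splines of fixed order $r\ge3$ with simple knots $a=t_0<\dots<t_{K_n}=b$. The criterion evaluates $g$ outside $[a,b]$, so we continue the two end polynomials to $\mathcal I_n=[a-1/K_n,b+1/K_n]$ and keep $g$ constant on each side beyond it. Let $\|\cdot\|_\infty$ be the supremum norm on $\mathcal I_n$. The estimator $(\hat\beta_n,\hat g_n)$ is any measurable maximizer of $\Pn l(\beta,g;Z)$ over $\beta\in\mathcal B$ and $g\in\G$ with $\|g\|_\infty\le L$, where $L$ is a constant.

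Let $g_n$ maximize $Pl(\beta_0,g;Z)$ over the same splines. The sieve bias is
\begin{equation}\label{bias}
B_n=P\dot l_\beta(\beta_0,g_n;Z)=\int_a^b\mu\,\dot g_n\,(e^{g_n}-\lambda_0)\,S\,dt.
\end{equation}

\paragraph{The one-step estimator.}
This estimator uses no window. For a trial value $\beta$ put $S_n(t)=\Pn1(\epsilon_\beta\ge t)$ and $\bar X(t)=\Pn X1(\epsilon_\beta\ge t)/S_n(t)$, with $0/0=0$. Divide the line into cells $J_j=(jh,(j+1)h]$ of width $h=h_n$. In the sieve of step functions, the maximum likelihood estimate of the log hazard on $J_j$ is $\hat\gamma_j=\log(D_j/V_j)$, where
\[
D_j=\Pn\Delta1(\epsilon_\beta\in J_j),\qquad V_j=\int_{J_j}S_n\,dt.
\]
For $t\in J_j$, let $\hat\varphi(t)$ be $(\hat\gamma_{j-2}-\hat\gamma_{j-1})/h$ clipped to $[-1/h,1/h]$, provided that $D_{j-1},D_{j-2},V_{j-1},V_{j-2}$ are all at least $h^2$. Otherwise let $\hat\varphi(t)=0$. Only cells to the left of $t$ are used, so the weight is predictable. Define the weighted log-rank statistic \cite{Ts} and its variance estimate by
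\begin{equation}\label{rank}
U_n(\beta)=\Pn\Delta\hat\varphi(\epsilon_\beta)\{X-\bar X(\epsilon_\beta)\},\qquad
I_n(\beta)=\Pn\Delta\hat\varphi^2(\epsilon_\beta)\{X-\bar X(\epsilon_\beta)\}^{\otimes2}.
\end{equation}
Take any minimizer of the convex Gehan criterion \cite{FR},
$G_n(\beta)=n^{-2}\sum_{i,j}\Delta_i(\epsilon_{\beta,j}-\epsilon_{\beta,i})_+$,
and round it to a nearest point $\bar\beta_n$ of $n^{-1/2}\mathbb Z^d$. Following Le Cam's one-step method, set
\[
\tilde\beta_n=\bar\beta_n+I_n(\bar\beta_n)^{-1}U_n(\bar\beta_n).
\]

\section{Asymptotic results}

For the spline estimator we impose the following conditions.
\begin{itemize}
\item[(C.1)] $\mathcal B$ is compact and has $\beta_0$ as an interior point.
\item[(C.2)] $X$ is bounded and $\Var X$ is nonsingular.
\item[(C.3)] $P(\epsilon_0\ge b\mid X)$ is almost surely bounded away from zero.
\item[(C.4)] On $[a,b]$, $g_0$ is absolutely continuous, $0<\int_a^b\dot g_0^2\,dt<\infty$ and $\max|g_0|<L$.
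\item[(C.5)] For $\beta\in\mathcal B\setminus\{\beta_0\}$ there is no measurable $g$ such that, almost surely, $g(t-X'\delta)=g_0(t)$ for almost all $t\in[a,b]$.
\item[(C.6)] The knots are nonrandom, $t_j-t_{j-1}\asymp1/K_n$ uniformly in $j$, $K_n\to\infty$, and $K_n=O(n^\nu)$ for some $\nu<1/2$.
\end{itemize}

Conditions (C.1)--(C.3) follow from those of \cite{DN}. They give $\Sigma(t)\gtrsim\Var X$ on $[a,b]$, so $I$ is nonsingular under (C.4). Condition (C.4) asks for finite, positive information on the window in place of smoothness $p\ge3$. The censoring time need not have a density. Three requirements are not listed in \cite{DN}: the fixed bound $L$ (they use a slowly growing bound), the lower bound on the knot spacings, and the identifiability condition (C.5). The last is used only to locate a global maximizer, and it holds automatically when $\mathcal B$ is small enough; see \eqref{ident}.

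\begin{theorem}\label{rate}
Under \textup{(C.1)--(C.6)},
\[
|\hd|+\Big[P\int_a^b\{\hat g_n(t-X'\hd)-g_0(t)\}^2dt\Big]^{1/2}
=O_p\Big(\sqrt{\frac{K_n+\log n}{n}}\Big)+o_p(K_n^{-1}).
\]
\end{theorem}

We call $\hat\beta_n$ \emph{efficient} if $\sqrt n(\hat\beta_n-\beta_0)=I^{-1}\sqrt n\,\Pn l^*+o_p(1)$. This is the conclusion of \cite[Theorem 4.2]{DN}, and it implies convergence in distribution to $N(0,I^{-1})$. The next theorem is our main result.

\begin{theorem}\label{iff}
Under \textup{(C.1)--(C.6)}, $\hat\beta_n$ is efficient if and only if
\[
K_n^3/n\to0\qquad\text{and}\qquad\sqrt nB_n\to0.
\]
If either sequence is unbounded, then $\hat\beta_n$ is not $\sqrt n$-consistent.
\end{theorem}

To translate the bias condition into smoothness, let $\mathcal C^p$ be the class of functions on $[a,b]$ whose derivative of order $k=\lceil p\rceil-1$ is H\"older continuous with exponent $p-k$. Under (C.2) and (C.3), $\mu$ has bounded variation. Let $s=1/2$, which is always allowed, or let $s$ be any larger number such that the components of $\mu$ lie in $\mathcal C^s$.

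\begin{theorem}\label{range}
Suppose that \textup{(C.1)--(C.6)} hold.

\textup{(i)} If $g_0\in\mathcal C^p$ with $1<p\le r$, then $|B_n|\lesssim K_n^{-p-\min(p-1,s)}$. Hence $K_n\asymp n^\nu$ gives an efficient estimator whenever
\[
\frac1{2p+2\min(p-1,s)}<\nu<\frac13.
\]
The single choice $K_n\asymp n^{1/3}/\log n$ is efficient for every $p>5/4$.

\textup{(ii)} Keep $\beta_0$, the knots and the law of $(X,C)$ fixed, and suppose that $\mu\not\equiv0$ on $(a,b)$. If $1<p<\min(r,s+1)$ and $nK_n^{2-4p}$ is unbounded, then there is an error law, with $g_0\in\mathcal C^p$ and satisfying \textup{(C.3)--(C.5)}, under which $\hat\beta_n$ is not $\sqrt n$-consistent. For every knot sequence satisfying \textup{(C.6)}, there is such a law with $g_0\in\mathcal C^{5/4}$ under which $\hat\beta_n$ is not efficient.
\end{theorem}

\begin{remark}
In the setting of part (ii), neither endpoint of the range $1/(4p-2)<\nu<1/3$ can be improved. The censoring condition of \cite{DN} allows $s=2$. For $p=3$, their range $1/8<\nu<1/6$ therefore becomes $1/10<\nu<1/3$. If $\mu\equiv0$, then $B_n=0$ and $K_n^3/n\to0$ alone characterizes efficiency.
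\end{remark}

The last theorem uses none of (C.1)--(C.6). In it the integrals in \eqref{eff} run over the whole line, and the dependence of $C$ on $X$ is arbitrary.

\begin{theorem}\label{onestep}
In model \eqref{model}, suppose that $e_0$ has an absolutely continuous density $f$ with $\int\dot f^2/f<\infty$, that $E|X|^2<\infty$, and that $I$ is nonsingular. If $h\to0$ and $nh^6\to\infty$, then
\[
\sqrt n(\tilde\beta_n-\beta_0)=I^{-1}\sqrt n\,\Pn l^*+o_p(1)\to_dN(0,I^{-1}),
\]
and $I_n(\bar\beta_n)\to I$ in probability.
\end{theorem}

\section{Discussion}

The threshold $5/4$ comes from two effects of bundling. The differentiated noise contributes $K_n^{3/2}/n$ to the score for $\beta$, and the differentiated approximation error contributes up to $K_n^{1-2p}$. Both can be made $o(n^{-1/2})$ only when $2p-1>3/2$. The one-step estimator has no such bias, because centering $X$ within each risk set makes its score a martingale at the true parameter for every predictable weight.

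Some questions remain open. We have not derived the limit law of $\hat\beta_n$ when $K_n^3/n\not\to0$, and we have not shown that the bias bound in Theorem \ref{range} is attained for $p\ge\min(r,s+1)$. The results on the spline estimator concern nonrandom knots and a bounded window. Finite sample behavior is not studied here.

\section{Proofs of Theorems \ref{rate}--\ref{onestep}}

In Sections \ref{sec:lem}--\ref{sec:range}, integrals in $t$ run over $(a,b]$, $K=K_n$ and $\phi^\delta(t)=\phi(t-X'\delta)$. The functions $g_0$ and $\lambda_0$ are continued by constants outside $[a,b]$. We set
\[
\ip\phi\psi=\int\phi\psi\,S\lambda_0\,dt,
\]
whose norm is equivalent to that of $L_2[a,b]$, and let $\Pi$ be the orthogonal projection onto $\G$. We choose $c_0$ so that $c_0|X|\le1/2$. With $\rho_n=e^{g_n-g_0}-1$, the bias is $B_n=\ip{\mu\dot g_n}{\rho_n}$.

\subsection{Technical lemmas}\label{sec:lem}

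Let $\mathcal P_n$ be the space of continuous piecewise polynomials of degree less than $r$ on $\mathcal I_n$, with breakpoints $t_1,\dots,t_{K-1}$. Since $r\ge3$, it contains $w$ and $\dot w$ for every $w\in\G$.

\begin{lem}\label{inverse}
For $\phi\in\mathcal P_n$ and $t\in[a,b]$, let $\phi^\sharp(t)=\sup_{|u-t|\le1/K}\{|\phi(u)|+|\dot\phi(u)|/K\}$. Then $\|\phi^\sharp\|\lesssim\|\phi\|$ and $\sup\phi^\sharp\lesssim\sqrt K\|\phi\|$.
\end{lem}

\begin{proof}
All norms on polynomials of degree less than $r$ are equivalent. After rescaling, $\phi^\sharp(t)^2$ is therefore at most a multiple of $K\int\phi^2$, where the integral covers a bounded number of cells near $t$. Both claims follow.
\end{proof}

\begin{lem}\label{approx}
We have $\|g_n-g_0\|=o(K^{-1})$, $\|\dot g_n-\dot g_0\|=o(1)$ and $\|g_n-g_0\|_\infty=o(K^{-1/2})$. Also $\Pi\rho_n=0$ for large $n$. If $g_0\in\mathcal C^p$ with $1<p\le r$, the first two bounds improve to $O(K^{-p})$ and $O(K^{1-p})$.
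\end{lem}

\begin{proof}
By standard spline approximation \cite[Chapter 6]{Sc}, some $\tilde g_n\in\G$ satisfies the first two bounds and their improvements. (The $o$ versions follow from the corresponding $O$ bounds by density of smooth functions.) For any spline, the first two bounds imply the third. On $[a,b]$, use $\sup\phi^2\lesssim\|\phi\|^2+\|\phi\|\|\dot\phi\|$. On a margin of $\mathcal I_n$, the oscillation of the spline is at most a multiple of $K^{-1/2}$ times the $L_2$ norm of its derivative on the end cell, and that norm tends to zero.

In particular $\|\tilde g_n\|_\infty\le L$ for large $n$. For $\|g\|_\infty\le L$ we have $P\{l(\beta_0,g_0)-l(\beta_0,g)\}\asymp\|g-g_0\|^2$, so $\|g_n-g_0\|\lesssim\|\tilde g_n-g_0\|$. Lemma \ref{inverse}, applied to $g_n-\tilde g_n$, gives the bound on the derivative. Hence $\|g_n\|_\infty<L$ eventually, and the first-order condition for $g_n$ is $\Pi\rho_n=0$.
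\end{proof}

\begin{lem}\label{lin}
Suppose that $K\hd=o_p(1)$. For $V=1$ or $V=X$, let $\Psi_V(\phi)=\Pn V\int\phi^\hd\{dN-R\exp(\hat g_n^\hd)\,dt\}$. Uniformly in $\phi\in\mathcal P_n$,
\begin{align*}
\Psi_V(\phi)={}&\Pn V\int\phi^\hd\,dM+\ip{\phi\dot g_0}{E_t(VX')}\hd-\ip{\phi E_tV}{e^{\hat g_n-g_0}-1}\\
&+\|\phi\|\,\omega_n\{o_p(1)+O_p(\sqrt K\|\hat g_n-g_0\|_\infty)\}.
\end{align*}
\end{lem}

\begin{proof}
Decompose
\[
dN-R\exp(\hat g_n^\hd)\,dt=dM+R(\lambda_0-\lambda_0^\hd)\,dt-R(e^{\hat g_n}-\lambda_0)^\hd\,dt.
\]
The processes $(\Pn-P)VR(t)$ and $(\Pn-P)VX'R(t)$ are $O_p(n^{-1/2})$ uniformly in $t$.

Since $\dot\lambda_0\in L_2$, we have $\lambda_0-\lambda_0^\delta=\dot\lambda_0X'\delta+o(|\delta|)$ in $L_2$, uniformly in $X$. Also $\|\phi^\delta-\phi\|\lesssim K|\delta|\|\phi\|$ by Lemma \ref{inverse}. The second part of the decomposition thus contributes $\ip{\phi\dot g_0}{E_t(VX')}\hd+o_p(|\hd|)\|\phi\|$.

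For the third part put $\psi=\phi(e^{\hat g_n}-\lambda_0)$. As $R$ is the indicator of an interval,
\[
\Big|\int R\psi^\hd\,dt-\int R\psi\,dt\Big|\lesssim|\hd|\|\psi\|_\infty\lesssim|\hd|\sqrt K\|\phi\|\|\hat g_n-g_0\|_\infty.
\]
Replacing $\Pn$ by $P$ in $\Pn V\int R\psi\,dt$ costs $O_p(n^{-1/2})\|\phi\|\|\hat g_n-g_0\|_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}\label{sec:rate}

For $\theta=(\beta,g)$ put $f_\theta=g^\delta-g_0$ and $\|f\|_*^2=P\int f^2\,dt$. The loss
\[
\ell_\theta=l(\beta_0,g_0)-l(\beta,g)=-\int f_\theta\,dN+\int R\lambda_0(e^{f_\theta}-1)\,dt
\]
is uniformly bounded. By (C.3), $P\ell_\theta^2\lesssim\|f_\theta\|_*^2\asymp P\ell_\theta$.

Fix $\beta$. The functions $f_\theta$ then lie in a linear space of dimension $O(K)$. For independent random signs $\sigma_i$ and every $u>0$,
\begin{equation}\label{rad}
E\sup_{g:P\ell_\theta\le u}\Big|n^{-1}\sum_i\sigma_i\ell_\theta(Z_i)\Big|\lesssim\sqrt{Ku/n}.
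\end{equation}
For the linear part $\int f_\theta\,dN$, this is the Cauchy--Schwarz inequality in an orthonormal basis. For the other part, write the $i$th integral as an expectation over an independent uniform point of $[a,b]$. Jensen's inequality and the contraction principle then reduce it to the linear case.

For a uniformly bounded class satisfying $P\ell^2\lesssim P\ell$ and \eqref{rad}, Theorem 3.3 of \cite{BBM} states that, with probability at least $1-e^{-x}$, every member satisfies $P\ell\le2\Pn\ell+C(K+x)/n$. The loss is $O(K)$-Lipschitz in $\beta$. A union bound over an $n^{-2}$-net of $\mathcal B$ therefore gives this inequality for all $\theta$, with $x\asymp\log n$ and probability tending to one. At the estimator,
\[
\Pn\ell_{\hat\theta}\le\Pn\ell_{(\beta_0,g_n)}=O_p(\|g_n-g_0\|^2+n^{-1}).
\]
With Lemma \ref{approx}, this gives the stated bound for $\|f_{\hat\theta}\|_*$.

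It remains to show that $|\delta|\lesssim\|f_\theta\|_*$. Let $\Omega(c)$ be the integral of $\{g_0(t+c)-g_0(t)\}^2$ over those $t$ for which $t,t+c\in[a,b]$. If $c=(X_2-X_1)'\delta$, then
$f_\theta(t,X_1)-f_\theta(t+c,X_2)=g_0(t+c)-g_0(t)$. Hence
\begin{equation}\label{ident}
E\,\Omega\{(X_2-X_1)'\delta\}\le4\|f_\theta\|_*^2.
\end{equation}
Since $\Omega(c)/c^2\to\int\dot g_0^2>0$ as $c\to0$, the left side is $\gtrsim|\delta|^2$ near zero. It is also continuous in $\delta$. If it vanishes, then for almost every $u$ the variable $g_0(u+X'\delta)$ is almost surely constant on the event $u+X'\delta\in[a,b]$. Calling that constant $g(u)$, we see from (C.5) that $\delta=0$. Compactness of $\mathcal B$ completes the proof.\qed

\subsection{Proof of Theorem \ref{iff}}\label{sec:iff}

If $K^3/n\to0$, then $K\hd=o_p(1)$ by Theorem \ref{rate}. The same is true if $\hat\beta_n$ is $\sqrt n$-consistent. We may therefore assume (A1) in both directions. Here $q_n\asymp K$ and $\kappa_n^2\asymp K^3/n$, so it suffices to check (A2)--(A6) of Theorem \ref{general}. We take
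\begin{gather*}
\ip{\xi_\delta}{w}=\int w^\delta dM,\qquad\ip{\eta_\delta}{w}=-X\int\dot w^\delta dM,\qquad T_n(u,w)=\ip{u}{\mu\dot w},\\
\dot m=-X\int\dot g_0\,dM,\qquad A_0=\ip{\dot g_0^2}{E_t(XX')},\qquad w_n^*=-\Pi(\mu\dot g_0).
\end{gather*}

\emph{Assumptions \textup{(A3)} and \textup{(A4)}.} Since $w_n^*\to-\mu\dot g_0$ in $L_2$, (A3) holds with $m^*=l^*$ and $A=I$. By Lemma \ref{inverse}, (A4) holds with $F_w$ a constant multiple of $\int\{w^\sharp+(\dot w)^\sharp/K\}(dN+R\lambda_0\,dt)$. In particular \eqref{fixed} is available, and $\|\bar\xi\|=O_p(\sqrt{K/n})$.

\emph{Assumption \textup{(A2)}.} By Lemmas \ref{inverse} and \ref{approx},
\[
\|v^\hd\|_*\lesssim\|f_{\hat\theta}\|_*+|\hd|+\|g_n-g_0\|,\qquad\|v^\hd-v\|_*\lesssim K|\hd|\|v\|.
\]
Theorem \ref{rate} and (C.6) now give $\|v\|=o_p(K^{-1/2})$, so $\|v\|_\infty=o_p(1)$. Thus the maximizer is interior with probability tending to one, and then
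\[
\Psi_1(w)=0\quad\text{for all }w\in\G,\qquad\Psi_X(\dot{\hat g}_n)=0.
\]

Evaluation at a point of $\mathcal I_n$ is a functional of norm $O(\sqrt K)$ on $\G$. So $\xi_\delta(Z)(t)$ is bounded by $O(K)$ and has variance $O(K)$. It is Lipschitz in $(t,\delta)$ with constant $O(K^2)$. Bernstein's inequality on a net of polynomial size gives
\begin{equation}\label{sup}
\|\bar\xi\|_\infty=O_p(\sqrt{K\log n/n})=o_p(K^{-1/2}).
\end{equation}
Put $u=v-\bar\xi$, so that $\|u\|_\infty=o_p(1)$. Write $e^{\hat g_n-g_0}-1=\rho_n+v+\zeta$, where $|\zeta|\lesssim|\rho_nv|+v^2$. By \eqref{sup} and Lemmas \ref{inverse} and \ref{approx},
\begin{gather*}
\|\zeta\|\lesssim(\|\rho_n\|_\infty+\|\bar\xi\|_\infty)\|\bar\xi\|+(\|\rho_n\|_\infty+\|u\|_\infty)\|u\|=o_p(n^{-1/2}+\|u\|),\\
\sqrt K\|\hat g_n-g_0\|_\infty\lesssim o_p(1)+K\|u\|.
\end{gather*}
Apply Lemma \ref{lin} with $V=1$, using $\Pi\rho_n=0$ and $K\omega_n=o_p(1)$. It gives
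$\|u+w_n^{*\prime}\hd\|=o_p(\omega_n+\|u\|)$.
Hence $\|u\|=O_p(\omega_n)$, and \eqref{s1} follows. We also obtain
\[
\|\zeta\|=o_p(\omega_n),\qquad\sqrt K\|\hat g_n-g_0\|_\infty=o_p(1),\qquad\|\dot{\hat g}_n\|=O_p(1+\kappa_n).
\]

Lemma \ref{lin} with $V=X$ and $\phi=\dot g_n+\dot v$ now gives
\begin{equation}\label{beta}
\ip{\bar\eta}{g_n+v}-\ip{(\dot g_n+\dot v)\dot g_0}{E_t(XX')}\hd+\ip{\mu(\dot g_n+\dot v)}{\rho_n+v}=o_p\{(1+\kappa_n)\omega_n\}.
\end{equation}
By \eqref{s1} and \eqref{fixed}, a nonrandom linear functional of norm $c_n$ on $\G$ takes the value $O_p(c_n\omega_n)$ at $v$. The functional
\[
w\mapsto\ip{\mu(\dot g_n-\dot g_0)}{w}+\ip{\mu\dot w}{\rho_n}
\]
has norm $\lesssim\|\dot g_n-\dot g_0\|+K\|\rho_n\|=o(1)$. The third term of \eqref{beta} is therefore $B_n-\ip{w_n^*}{v}+T_n(v,v)+o_p(\omega_n)$. The functional $w\mapsto\ip{\dot w\dot g_0}{E_t(XX')}$ has norm $O(K)$, so the second term is $-A_0\hd+o_p(\omega_n)$.

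Finally, $\delta\mapsto\ip{\eta_\delta}{g_n}$ has a Lipschitz constant of $L_2(P)$ norm $O(K\|\dot g_n\|)=O(K)$. By \eqref{max} on a ball of radius $o(1/K)$, and since $\dot g_n\to\dot g_0$ in $L_2$, we get $\ip{\bar\eta}{g_n}=\Pn\dot m+o_p(n^{-1/2})$. This proves \eqref{s2}.

\emph{Assumptions \textup{(A5)} and \textup{(A6)}.} Let $(\chi_j)$ be an orthonormal basis of $\G$. Then $H_\delta(z_1,z_2)=-\sum_jy_{j,\delta}(z_1)x_{j,\delta}(z_2)$, where
\[
x_{j,\delta}=\int\chi_j^\delta\,dM,\qquad y_{j,\delta}=\int\{X\dot\chi_j-\Pi(\mu\dot\chi_j)\}^\delta\,dM.
\]
At $\delta=0$ the $x_{j,0}$ are orthonormal in $L_2(P)$, and
\begin{equation}\label{orth}
P(x_{k,0}\,y_{j,0})=\ip{\chi_k}{\mu\dot\chi_j-\Pi(\mu\dot\chi_j)}=0\qquad\text{for all }j,k.
\end{equation}
For general $\delta$,
\[
PH_\delta(Z,Z)=-P\int R\lambda_0\,\psi^\delta\,dt,\qquad\psi=\sum_j\chi_j\{X\dot\chi_j-\Pi(\mu\dot\chi_j)\},
\]
which vanishes at $\delta=0$ by \eqref{orth}. Lemma \ref{inverse} bounds the norms of the relevant evaluation functionals, giving $\sum_j\chi_j^2\lesssim K$ and $\sum_j\{\dot\chi_j^2+|\Pi(\mu\dot\chi_j)|^2\}\lesssim K^3$ on $\mathcal I_n$. Thus $\|\psi\|_\infty\lesssim K^2$. Move the shift from $\psi$ to $R\lambda_01_{(a,b]}$, whose total variation is uniformly bounded. This gives $|PH_\delta(Z,Z)|\lesssim K^2|\delta|$, which implies (A5).

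By \eqref{orth}, $H_0(Z_1,Z_2)$ and $H_0(Z_2,Z_1)$ are uncorrelated. Moreover,
\[
E|H_0(Z_1,Z_2)|^2=\sum_jP|y_{j,0}|^2\ge\sum_j\ip{\dot\chi_j^2}{\operatorname{tr}\Sigma}\gtrsim\sum_j\|\dot\chi_j\|^2.
\]
Choose the basis to contain $\gtrsim K$ normalized interior B-splines with disjoint supports. Each has $\|\dot\chi_j\|\gtrsim K$ by Poincar\'e's inequality. The sum is thus $\gtrsim K^3$, which is (A6).\qed

\subsection{Proof of Theorem \ref{range}}\label{sec:range}

(i) Since $\Pi\rho_n=0$,
\[
|B_n|\lesssim\|\rho_n\|\big\{\|\dot g_n-\dot g_0\|+\|\mu\dot g_0-\Pi(\mu\dot g_0)\|\big\}.
\]
The last norm is $O(K^{-\min(p-1,s)})$ by Jackson's inequality for splines \cite[Chapter 6]{Sc}. For $s=1/2$ this uses the fact that a function of bounded variation has $L_2$ modulus of continuity of order $1/2$. Lemma \ref{approx} gives the bound on $B_n$, and Theorem \ref{iff} gives the range. The last claim follows because $p+\min(p-1,1/2)>3/2$ when $p>5/4$.

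(ii) Changing the hazard outside $[a,b]$ only multiplies $B_n$ by a positive constant, so we need only construct $g_0$ on $[a,b]$. We first build a perturbation that makes the bias large for one $n$.

As $\mu$ is left continuous, one of its components $\mu_1$ has constant sign and is bounded away from zero on some interval. In that interval take every $(r+1)$th B-spline. Let $w$ be their sum, and let $t_j$, $j\in\mathcal J$, be the left endpoints of their supports, so that $|\mathcal J|\asymp K$. Let $\sigma\asymp1/K$ be the smallest knot spacing. For $j\in\mathcal J$ and $|t-t_j|\le\sigma$, we have $w(t)=c_j(t-t_j)_+^{r-1}$ with $c_j\asymp K^{r-1}$.

By linear independence, there is a smooth function $z$ supported in $(-1,1)$ that is Lebesgue orthogonal to $1,t,\dots,t^{r-1}$ and $t_+^{r-1}$, and satisfies $\int_{-1}^1z(t)t_+^{r-2}dt=1$. Put $z_j(t)=z\{(t-t_j)/\sigma\}$ and $\bar z=\sum_{j\in\mathcal J}z_j$. Each $z_j$ is Lebesgue orthogonal to $\G$, whereas $\int\dot wz_j\,dt\asymp1$. For the log hazards used below, $S\lambda_0$ and $\mu_1S\lambda_0$ have uniformly bounded variation. Replacing these weights by constants on the support of each $z_j$, and using Lemma \ref{inverse}, we get
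\begin{equation}\label{bump}
\|\Pi\bar z\|=O(K^{-1/2}),\qquad|\ip{\mu_1\dot w}{\bar z}|\gtrsim K.
\end{equation}
Let $\tilde w$ be a smooth mollification of $w$ at scale $\vartheta/K$, so that $\|\tilde w-w\|_\infty\lesssim\vartheta$. For fixed $\vartheta\in(0,1)$, the functions $K^{-p}(\tilde w+\bar z)$ are bounded in $\mathcal C^p$.

Fix a smooth $\gamma$ with $\max|\gamma|<L$ and a number $\varepsilon>0$. Consider
\[
g_0=\gamma+\alpha(\tilde w+\bar z),\qquad\alpha=\varepsilon K^{-p}.
\]
The following bounds hold for large $n$, with constants that do not depend on $\vartheta$ or $\varepsilon$. Let $\gamma_n\in\G$ approximate $\gamma$ uniformly within $O(K^{-r})=o(\alpha)$, with derivative error $O(K^{1-r})$. Comparison with $\gamma_n+\alpha w$, as in Lemma \ref{approx}, gives $\|g_n-g_0\|\lesssim\alpha$. Hence $\|g_n-\gamma_n-\alpha w\|_\infty\lesssim\sqrt K\alpha\to0$. It follows that $\Pi\rho_n=0$ and that $\rho_n=g_n-g_0+o(\alpha)$ in $L_2$, so $g_n=\Pi g_0+o(\alpha)$. By \eqref{bump} and Lemma \ref{inverse}, in $L_2$,
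\[
g_n=\gamma_n+\alpha w+O(\vartheta\alpha),\qquad
\rho_n=-\alpha\bar z+O(\vartheta\alpha),\qquad
\dot g_n=\dot\gamma+\alpha\dot w+O(\vartheta\alpha K).
\]
As in (i), $|\ip{\mu_1\dot\gamma}{\rho_n}|\lesssim\alpha K^{-\min(r,s)}$, which is $o(\alpha^2K)$ because $p-1<\min(r,s)$. The first component of $B_n$ is therefore
$-\alpha^2\ip{\mu_1\dot w}{\bar z}+O(\vartheta\alpha^2K)$.
For $\vartheta$ small enough, depending on $\gamma$, we conclude that
\begin{equation}\label{lower}
|B_n|\gtrsim\varepsilon^2K^{1-2p}\qquad\text{for all large }n.
\end{equation}

We now add such perturbations along a sparse sequence. Start from $\gamma^{(0)}(t)=c(t-a)$ with $c>0$ small. For fixed $n$, $B_n$ is continuous in $g_0$ for the uniform norm, since $g_n$ is the unique maximizer of a strictly concave function on a compact convex set. By assumption $\sqrt nK_n^{1-2p}$ is unbounded. So \eqref{lower}, applied with $\gamma=\gamma^{(k-1)}$, gives an index $n_k>n_{k-1}$ and a smooth $\gamma^{(k)}$ for which $\sqrt{n_k}|B_{n_k}|\ge k$. Choose $\varepsilon$ at this step so small that $\gamma^{(k)}-\gamma^{(k-1)}$ has $\mathcal C^p$ norm at most $c2^{-k-1}$, and that each $\sqrt{n_i}B_{n_i}$, $i<k$, changes by at most $2^{-k}$.

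The limit $g_0$ lies in $\mathcal C^p$, is strictly increasing, and has $\sqrt{n_k}|B_{n_k}|\ge k-1$. It satisfies (C.3) and (C.4). Condition (C.5) is equivalent to positivity of the left side of \eqref{ident} for $\delta\ne0$. It is inherited from the original error law, because a strictly increasing $g_0$ has $\Omega(x)>0$ for $0<|x|<b-a$, and $\Omega$ vanishes elsewhere for every $g_0$. By Theorem \ref{iff}, $\hat\beta_n$ is not $\sqrt n$-consistent.

Finally let $p=5/4$. If $K_n^3/n\not\to0$, efficiency fails for every admissible $g_0$ by Theorem \ref{iff}. Otherwise $nK_n^{2-4p}=n/K_n^3\to\infty$, and the construction applies.\qed

\subsection{An estimated window}\label{sec:window}

Suppose that (C.3) and (C.4) hold on an interval with $[a,b]$ in its interior, and let $g_0$ denote the true log hazard there. Let $\bar\beta_n$ be any $\sqrt n$-consistent estimator with values in $n^{-1/2}\mathbb Z^d$. We show that Theorem \ref{iff}, and with it Theorem \ref{range}, still holds for the window $(a+X'\bar\beta_n,b+X'\bar\beta_n]$, with the same $B_n$, $l^*$ and $I$.

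Outside an event of small probability, $\tau=\bar\beta_n-\beta_0$ takes a bounded number of values. In each probability bound we may thus treat $\tau$ as nonrandom and $O(n^{-1/2})$. In residual time the window is $(a+X'\tau,b+X'\tau]$, which differs from $(a,b]$ by two strips of length $O(n^{-1/2})$.

Repeat Section \ref{sec:rate} with $\|\cdot\|_*$ taken over the new window. The strips add $O(n^{-1/4})\|g_n-g_0\|_\infty=o(1/K)$ to the approximation error. Inequality \eqref{ident} holds with $\Omega$ computed on a fixed, slightly smaller interval. Its left side remains $\gtrsim|\delta|^2$, by the same argument near zero and by Dini's theorem elsewhere. The deduction of $\|v\|_\infty=o_p(1)$ is unchanged, with shift $\hd-\tau$.

In Lemma \ref{lin}, $\Psi_V(\phi)$ gains integrals of $V\phi^\hd[dM-R\{\exp(\hat g_n^\hd)-\lambda_0\}dt]$ over the strips. The $dt$ part is
\[
O\big\{n^{-1/2}\sqrt K\|\phi\|(\|\hat g_n-g_0\|_\infty+|\hd|^{1/2})\big\}.
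\]
On a strip, $\phi^\hd$ is a polynomial in $X$ and in $K(t-a)$ or $K(t-b)$, with coefficients $O(\sqrt K\|\phi\|)$. For each monomial, the empirical mean of its $dM$ integral over the strip is $O_p(n^{-3/4})$. So the $dM$ part is $O_p(\sqrt Kn^{-3/4})\|\phi\|=o_p(n^{-1/2})\|\phi\|$. Both parts lie within the remainder of Lemma \ref{lin}, and the rest of Section \ref{sec:iff} applies as written.

\subsection{Proof of Theorem \ref{onestep}}

Integrals now run over the line. Let $F$ be the distribution function of $e_0$, $\bar F=1-F$ and $\varphi_0=-\dot\lambda_0/\lambda_0$. We use three standard consequences of finite Fisher information. First, $\varphi_0\in L_2(F)$ \cite{RW}. Second, $\sqrt{\lambda_0}$ is locally absolutely continuous on $\{\bar F>0\}$, with derivative $-\varphi_0\sqrt{\lambda_0}/2$. Third, the model $\beta\mapsto P_\beta$ is differentiable in quadratic mean with score $\dot l=X\int\varphi_0\,dM$. This holds for the uncensored data and passes to any function of them \cite[Appendix A.5]{BKRW}.

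Let $\beta_n=\beta_0+u_n/\sqrt n$ with $u_n$ bounded and nonrandom. Then $P_{\beta_n}^n$ and $P_{\beta_0}^n$ are mutually contiguous. Generate data $Z_i^n$ under $\beta_n$ and $Z_i$ under $\beta_0$ from the same triples $(X_i,C_i,e_{0,i})$. The at-risk indicator of $Z^n$ at the trial value $\beta_n$ is $R_n(t)=1(e_0\ge t,\,C-X'\beta_n\ge t)$. Let $M^e$ be the counting process martingale of $e_0$, in the filtration that reveals all $(X_i,C_i)$ at the start. Call $t$ \emph{regular} if $\lambda_0$ is positive and differentiable at $t$, and $t$ is not an atom of $C-X'\beta_0$. Then $F$-almost every $t$ is regular.

\begin{lem}\label{weights}
Let $\hat\varphi$ be any weight that, when computed from the $Z_i^n$ at $\beta_n$, has the following properties. It is predictable; $\Pr(|\hat\varphi|\le\Phi\text{ everywhere})\to1$ for a nonrandom $\Phi\in L_2(F)$; and $\hat\varphi(t)\to\varphi(t)$ in probability at each regular $t$ with $S(t)>0$. Put $\psi=\int\varphi(X-\mu)\,dM$. Then, under $P_{\beta_0}$, the statistics \eqref{rank} satisfy
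\[
\sqrt nU_n(\beta_n)=\sqrt n\,\Pn\psi-\Big(\int\varphi\varphi_0\,\Sigma\,S\lambda_0\,dt\Big)u_n+o_p(1),\qquad I_n(\beta_n)=P\psi^{\otimes2}+o_p(1).
\]
\end{lem}

\begin{proof}
After clipping we may assume that $|\hat\varphi|,|\varphi|\le\Phi$. Work first with the data $Z_i^n$. Since $\Pn(X-\bar X)R_n=0$, we have $U_n(\beta_n)=\Pn\int\hat\varphi(X-\bar X)R_n\,dM^e$. The martingale isometry gives
\[
nE|U_n(\beta_n)-\Pn\psi(Z)|^2=\int Ed_n(t)\,\lambda_0(t)\,dt,\qquad
d_n=\Pn|\hat\varphi(X-\bar X)R_n-\varphi(X-\mu)R|^2.
\]
Centering reduces second moments, so the integrand is at most $4\Phi^2fE|X|^2$, which is integrable.

Fix a regular $t$ with $\Phi(t)<\infty$. Then $R_n(t)\to R(t)$ almost surely. If $S(t)>0$, then $\bar X(t)\to\mu(t)$ and $d_n(t)\to0$ in probability. Also $d_n(t)\le2\Phi^2(t)\Pn(|X|^2+|X-\mu(t)|^2)$, which is uniformly integrable, so $Ed_n(t)\to0$. If $S(t)=0$, then $Ed_n(t)\le\Phi^2(t)E|X|^2R_n(t)\to0$. By dominated convergence the integral tends to zero.

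The same integral is the mean squared difference between the jumps of the two stochastic integrals for one subject. The Cauchy--Schwarz inequality and the law of large numbers give $I_n(\beta_n)\to P\psi^{\otimes2}$ in probability under $P_{\beta_n}$, and hence under $P_{\beta_0}$.

To transfer the expansion, choose bounded continuous functions $\psi_k$ with $P\psi_k=0$ and $\psi_k\to\psi$ in $L_2(P)$. Since $Z^n\to Z$ almost surely, the sum $n^{-1/2}\sum_i\{\psi_k(Z_i^n)-\psi_k(Z_i)\}$ has variance tending to zero for fixed $k$. Its mean is $P(\psi_k\dot l')u_n+o(1)$ by differentiability in quadratic mean. So if $k_n\to\infty$ slowly enough, the statistic
\[
\sqrt nU_n(\beta_n)-\sqrt n\,\Pn\psi_{k_n}+P(\psi\dot l')u_n
\]
tends to zero in probability under $P_{\beta_n}$. By contiguity it does so under $P_{\beta_0}$, where $\psi_{k_n}$ may be replaced by $\psi$. Finally, $P(\psi\dot l')=\int\varphi\varphi_0\Sigma S\lambda_0\,dt$.
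\end{proof}

\emph{The preliminary estimator.} With the weight $S_n$, the statistic $U_n$ is a subgradient of $G_n$. Lemma \ref{weights} applies with $\varphi=S$ and $\Phi=1$. Integrating the subgradient along a segment, on which its directional component is monotone, gives for each $u$
\[
n\{G_n(\beta_0+u/\sqrt n)-G_n(\beta_0)\}=u'\sqrt n\,\Pn\psi+\tfrac12u'\Gamma u+o_p(1),\qquad\Gamma=\int\dot\lambda_0S^2\Sigma\,dt.
\]
Let $\underline c=\min_{i=1,2}(C_i-X_i'\beta_0)$. We have $S^2(t)\Sigma(t)=\frac12\bar F^2(t)E\{(X_1-X_2)^{\otimes2}1(\underline c\ge t)\}$ and $\bar F^2\dot\lambda_0=\bar F\dot f+f^2$. Integration by parts gives
\[
\Gamma=\tfrac12E\Big[(X_1-X_2)^{\otimes2}\Big\{\bar F(\underline c)f(\underline c)+2\int_{-\infty}^{\underline c}f^2\,dt\Big\}\Big].
\]
The factor in braces is nonnegative, and it is positive when $F(\underline c)>0$. So $u'\Gamma u=0$ forces $S^2(t)u'\Sigma(t)u=0$ whenever $F(t)>0$, and hence $u'Iu=0$. Thus $\Gamma$ is positive definite. Minimizers of convex processes with such a pointwise quadratic expansion are bounded in probability \cite{HP}. Therefore $\bar\beta_n$ is $\sqrt n$-consistent.

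\emph{The sieve weight.} We check the hypotheses of Lemma \ref{weights}, with $\varphi=\varphi_0$, for the weight of Section \ref{sec:est}. It is predictable by construction. Let $S^{(n)}=ER_n$. The ratio $\lambda_j^*=ED_j/EV_j$ is the average of $\lambda_0$ over $J_j$ with weight $S^{(n)}$. By the Dvoretzky--Kiefer--Wolfowitz inequality,
\[
\sup_j(|D_j-ED_j|+|V_j-EV_j|)=O_p(n^{-1/2})=o_p(h^3).
\]
Hence $\hat\gamma_j=\log\lambda_j^*+o_p(h)$, uniformly over the cells with $D_j,V_j\ge h^2$.

Let $t\in J_j$ be regular with $S(t)>0$. By monotonicity, $S^{(n)}\to S(t)$ uniformly on $[t-3h,t]$. For $k=j-1,j-2$, the means $ED_k$ and $EV_k$ are thus of order $h$, and the thresholds are passed with probability tending to one. If $m_k$ is the midpoint of $J_k$, then $\lambda_k^*=\lambda_0(t)+\dot\lambda_0(t)(m_k-t)+o(h)$. So $\hat\varphi(t)\to\varphi_0(t)$ in probability.

For the envelope, define
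\[
\Phi_0(t)=\lambda_0(t)^{-1/2}\sup_{x>0}\frac1x\int_{t-x}^t\tfrac12|\varphi_0|\sqrt{\lambda_0}\,du
\]
where $f(t)>0$, and $\Phi_0=\infty$ elsewhere. Since $\bar F$ is nonincreasing and the averages look to the left, $\Phi_0\sqrt f$ is bounded on $\{f>0\}$ by the Hardy--Littlewood maximal function of $|\varphi_0|\sqrt f$. The maximal operator is bounded on $L_2(\mathbb R)$, so $\Phi_0\in L_2(F)$.

For $u\in[t-3h,t]$ we have $|\{\lambda_0(u)/\lambda_0(t)\}^{1/2}-1|\le3h\Phi_0(t)$. If $6h\Phi_0(t)\le1$, this gives $|\log\lambda_{j-1}^*-\log\lambda_{j-2}^*|\le24h\Phi_0(t)$. Otherwise clipping gives $|\hat\varphi(t)|\le1/h\le6\Phi_0(t)$. Hence $|\hat\varphi|\le24\Phi_0+1$ everywhere, with probability tending to one.

\emph{Conclusion.} For every nonrandom sequence $\beta_n=\beta_0+O(n^{-1/2})$, Lemma \ref{weights} gives
\[
U_n(\beta_n)=\Pn l^*-I(\beta_n-\beta_0)+o_p(n^{-1/2}),\qquad I_n(\beta_n)=I+o_p(1).
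\]
Outside an event of small probability, $\bar\beta_n$ takes one of a bounded number of such values. Both relations therefore hold at $\bar\beta_n$. Substituting them into the definition of $\tilde\beta_n$ proves the theorem.\qed

\end{document}
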